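\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\C}{\widetilde{C}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Discriminants and Monodromy of Projective Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C\subset\PP^r(\CC)$ be an irreducible nondegenerate curve. Pirola and
Schlesinger proved that projection of $C$ from an $(r-2)$-plane has full
symmetric monodromy, except for a set of centres of codimension at least two.
We give an elementary proof, which works with one projection at a time. If the
projection factors, we count the zeros of the discriminant of the first factor
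and contradict the Riemann--Hurwitz formula for the second. Neither the uniform
position principle nor a Lefschetz theorem is used, and we obtain an explicit
set containing all the non-uniform centres. We also shorten the classification
of surfaces of non-uniform lines for smooth space curves.
\end{abstract}

\maketitle

\section{Introduction}

The uniform position principle goes back to Castelnuovo and owes its present
form to Harris. It says that monodromy permutes the points of a general
hyperplane section of an irreducible nondegenerate curve $C\subset\PP^r$ in all
possible ways \cite[p.~111]{acgh}. One can ask what remains of this when the
hyperplane moves in a given pencil. The pencil consists of the hyperplanes
through an $(r-2)$-plane $L$, and it defines a covering
$\pi_L:\C\to\PP^1$, where $\C$ is the normalization of $C$. One calls $L$
\emph{uniform} if the monodromy group of $\pi_L$ is the symmetric group on
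$\deg\pi_L$ letters. For smooth plane curves the question was studied by
Cukierman \cite{cuk} and by Miura and Yoshihara \cite{my}. The main theorem of
Pirola and Schlesinger \cite{ps} allows arbitrary singularities, as well as
centres that meet the curve.

\begin{thm}[Pirola--Schlesinger]\label{main}
Let $C\subset\PP^r$, $r\ge2$, be an irreducible nondegenerate curve. The
non-uniform $(r-2)$-planes are contained in a closed subset of codimension at
least two of the Grassmannian $\GG(r-2,\PP^r)$.
\end{thm}

For smooth curves there is a quick argument \cite[\S3]{ps}. A non-uniform
covering of $\PP^1$ has at least two branch points that are not simple, so a
non-uniform $L$ disjoint from $C$ is the intersection of two hyperplanes taken
from a family of dimension at most $r-2$. This fails once $C$ has a branch of
multiplicity three or more, because then every pencil has a branch point that
is not simple.

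The general proof in \cite{ps} goes as follows. One reduces to the plane. The
uniform position principle and Zariski's Lefschetz theorem for fundamental
groups confine the non-uniform points to $C$ and finitely many lines. One then
moves the centre along each of these curves. Generic topological triviality and
the homotopy sequence show that the monodromy group of the general member is
normal in the symmetric group, and a transposition finishes the proof.

The later arguments that we know also rely on families. Asgarli, Dassarma,
Ghioca, MacLean and Stokdyk \cite[\S2]{adgms} carry out the normal subgroup
argument algebraically, for centres on a plane curve. Barnhart, Brysiewicz,
Burr and Yahl \cite{bbby} use Thom's isotopy lemma to pass from a branched cover
to its generic level sets. The extensions to hypersurfaces by Cifani, Cuzzucoli
and Moschetti \cite{ccm,cm} use focal loci, and quote \cite{ps} for curves.

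We show that the quick argument can be repaired. In Section~\ref{prel} we define
an explicit family of \emph{exceptional} hyperplanes, of dimension at most
$r-2$. A general hyperplane through a singular point is not exceptional,
however bad the singularity. Let $D_L$ be the base divisor of the pencil cut on
$\C$ by the hyperplanes through $L$. Our result is

\begin{thm}\label{criterion}
An $(r-2)$-plane $L$ is uniform in each of the following cases:
\begin{enumerate}
\item $D_L=0$, and $L$ lies in at most one exceptional hyperplane;
\item $\deg D_L=1$, and $L$ lies in no exceptional hyperplane.
\end{enumerate}
\end{thm}

Theorem~\ref{main} follows by counting parameters, directly in $\PP^r$. Both
theorems are proved in Section~\ref{three}. The plan, to find a transposition
and to exclude a factorization $\C\to Y\to\PP^1$, is classical
(cf.\ \cite{harris} and \cite[\S2]{ps}). The new step is the way the
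factorization is excluded. Where $Y\to\PP^1$ ramifies over a hyperplane that is
not exceptional, a whole fibre of $\C\to Y$ must collapse to one point of $C$.
The discriminant of $\C\to Y$ then has more zeros than poles. The uniform
position principle is a consequence of this argument rather than an ingredient.

In Section~\ref{four}, which is not needed for Theorem~\ref{main}, we shorten
the proof of the classification theorem of \cite{ps}.

\begin{thm}[Pirola--Schlesinger]\label{space}
Let $C\subset\PP^3$ be a smooth irreducible nondegenerate curve. Let
$\Sigma\subset\GG(1,\PP^3)$ be an irreducible closed surface whose general
member $L$ is disjoint from $C$ and non-uniform. Then one of the following
holds:
\begin{enumerate}
\item $\Sigma$ consists of the lines through a point from which $C$ is not
projected birationally;
\item $C$ is a twisted cubic, and $L$ lies in two osculating planes;
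\item $C$ is rational of degree $4$ (resp.\ $6$), $L$ lies in two bitangent
(resp.\ tritangent) planes, and $\pi_L$ is a map $C\to\PP^1$ followed by a
double covering $\PP^1\to\PP^1$.
\end{enumerate}
\end{thm}

Here we keep the outline of \cite{ps}, but we do without the theorems of
de~Franchis, Strano, Kaji, Hopf and Eisenbud used there. We do not need, and do
not reprove, the rationality theorem for curves in $\PP^r$ of \cite[\S4]{ps}.

The ground field is $\CC$, and curves are reduced. A property holds for a
\emph{general} point if it holds on a dense Zariski open set.

\section{Preliminaries}\label{prel}

A covering of smooth irreducible projective curves is \emph{decomposable} if it
is the composition of two coverings of degree at least two. A branch point is
\emph{simple} if its fibre has exactly one ramification point, of index two.
The following lemma goes back to Jordan.

\begin{lemma}\label{jordan}
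An indecomposable covering of $\PP^1$ with a simple branch point has full
symmetric monodromy group.
\end{lemma}

\begin{proof}
The monodromy group $G$ is transitive and contains a transposition. Call two
sheets $i,j$ equivalent if $i=j$ or $(i\,j)\in G$. This is a $G$-invariant
equivalence relation whose classes have at least two elements. The classes are
the sheets of an intermediate covering, so there is only one class. Hence $G$
contains every transposition.
\end{proof}

From now on $C\subset\PP^r$ is an irreducible nondegenerate curve of degree $d$,
with $r\ge 2$, and $f:\C\to\PP^r$ is its normalization. For a hyperplane $H$ we
put $D_H=f^*H$. The fibres of $\pi_L$ are the divisors $D_H-D_L$ with
$H\supset L$.

For $P\in\C$, let $\mu(P)$ be the multiplicity of the branch $P$, that is, the
least multiplicity of $P$ in $D_H$ as $H$ ranges over the hyperplanes through
$f(P)$. We say that $H$ is \emph{tangent at $P$} if the multiplicity of $P$ in
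$D_H$ exceeds $\mu(P)$. The hyperplanes tangent at $P$ form a $\PP^{r-2}$. A
tangent hyperplane is a \emph{simple tangent} if $D_H$ has only one multiple
point, and that point has multiplicity two.

\begin{defn}\label{exc}
A hyperplane $H$ is \emph{exceptional} if it is tangent without being a simple
tangent, or if $D_H$ has two multiple points $P,Q$ with $f(P)\ne f(Q)$. We write
$E\subset\PP^{r*}$ for the set of exceptional hyperplanes.
\end{defn}

Similar lists appear in \cite[\S2]{ps} and \cite[\S4]{ccm}. The next lemma is
classical, and its proof is the usual computation behind biduality.

\begin{lemma}\label{dim}
The closure of $E$ has dimension at most $r-2$.
\end{lemma}

\begin{proof}
Let $z$ denote a local lifting of $f$ to $\CC^{r+1}$. Consider the triples
$(H,P,Q)$ where $P,Q$ are multiple points of $D_H$ and $f(P)\neq f(Q)$. They
form a variety whose projection to $\PP^{r*}$ has finite fibres. Near a general
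point of an $s$-dimensional component, choose coordinates $t_1,\dots,t_s$ and an
equation $\ell=\ell_t$ of $H$. The forms
$\ell,\partial_1\ell,\dots,\partial_s\ell$ are then linearly independent.
Differentiating $\ell(z(P))=0$ and using $\ell(z'(P))=0$, we get
$(\partial_i\ell)(z(P))=0$, and likewise for $Q$. So $s+1$ independent linear
forms vanish at two distinct points of $\PP^r$, and $s\le r-2$.

Any other exceptional $H$ is tangent at a point $P$ that lies over a singular
point of $C$ or satisfies $D_H\ge3P$. There are only finitely many $P$ at which
$f(P)$ is singular or $z,z',z''$ are dependent, and each contributes at most a
$\PP^{r-2}$. For the remaining $P$, the hyperplanes with $D_H\geq 3P$ form a
$\PP^{r-3}$, and $P$ depends on one parameter.
\end{proof}

\section{Non-uniform centres have codimension at least two}\label{three}

Let $L$ be as in Theorem~\ref{criterion}. We may assume $\deg\pi_L\ge2$. Put
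$k=1$ in case (1) and $k=2$ in case (2), and choose a hyperplane
$H_\infty\supset L$ as follows.

If $k=1$, choose it so that no other hyperplane through $L$ is exceptional. If
$k=2$, then $D_L$ is a point $O$ with $\mu(O)=1$, and we take the unique
$H_\infty\supset L$ with $D_{H_\infty}\ge2O$. It is tangent and not
exceptional, hence a simple tangent.

Write $H_\infty=\{\ell_0=0\}$ and $L=\{\ell_0=\ell_1=0\}$, and let $\ell_2$ be a
general linear form. On $\C$ consider the functions
$$u=\ell_1/\ell_0,\qquad v=\ell_2/\ell_0 .$$
Then $u=\pi_L$. By the primitive element theorem $u$ and $v$ generate the
function field, so $v$ separates the points of a general fibre of $u$. The polar
divisors are $(u)_\infty=D_{H_\infty}-D_L$ and $(v)_\infty=D_{H_\infty}$.
Therefore
\begin{equation}\label{poles}
(v)_\infty\le k\,(u)_\infty,\qquad\text{and the poles of $u$ are simple if $k=2$.}
\end{equation}
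None of the hyperplanes $H_a=\{\ell_1=a\ell_0\}$, $a\in\CC$, is exceptional. If
$u(P)=a$ and $H_a$ is not tangent at $P$, then
\begin{equation}\label{order}
\ord_P(u-a)=\mu(P)\le\ord_P\bigl(v-v(P)\bigr).
\end{equation}

\begin{lemma}\label{tangent}
Some $H_a$, $a\in\CC$, is a simple tangent, and $a$ is then a simple branch
point of $u$.
\end{lemma}

\begin{proof}
Suppose that no $H_a$ is tangent. By \eqref{order} the slope $p=dv/du$ is
regular wherever $u$ is finite. It is also regular wherever $u$ and $v$ have
poles of the same order. If $k=1$, it follows that $p$ is constant. Then $v-pu$
is constant too, and $C$ is degenerate, a contradiction.

If $k=2$, the only pole of $p$ is a simple pole at $O$, so $p$ identifies
$\C\smallsetminus\{O\}$ with $\CC$. At the other poles of $u$ we have
$v=c_1u+c_0+c_{-1}u^{-1}+\cdots$, so $q=v-pu$ is regular there. Thus $q$ is a
polynomial in $p$, and so is $u=-dq/dp$. The simple pole $O$ is then the only
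pole of $u$, contrary to $\deg u\ge2$.

So some $H_a$ is tangent, and it is a simple tangent because it is not
exceptional. Its point of contact is not in $D_L$, since $H_a\neq H_\infty$.
\end{proof}

\begin{prop}\label{key}
The covering $u:\C\to\PP^1$ is indecomposable.
\end{prop}

\begin{proof}
Suppose $u$ factors as
$\C\stackrel{\alpha}{\to}Y\stackrel{\beta}{\to}\PP^1$, with $e=\deg\alpha\ge2$
and $n=\deg\beta\ge2$. Let $R\subset Y$ be the set of ramification points of
$\beta$ that are not poles, and let $m_y$ be the ramification index at $y$.

By Riemann--Hurwitz the total ramification of $\beta$ is at least $2n-2$. The
poles account for at most $n-1$ of it, and by \eqref{poles} for none of it if
$k=2$. Hence $\sum_{y\in R}(m_y-1)\ge k(n-1)$. Each term is at most $n-1$, so
there are at least $k$ terms, and
\begin{equation}\label{rh}
\sum_{y\in R}m_y\ge kn .
\end{equation}

Now consider the discriminant
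$$\delta(y)=\prod_{i\ne j}\bigl(v(P_i)-v(P_j)\bigr),\qquad
\text{where }\alpha^*(y)=P_1+\dots+P_e .$$
It is a rational function on $Y$, and it is nonzero because $v$ separates the
points of a general fibre. The product has $N=e(e-1)$ factors, so \eqref{poles}
gives $(\delta)_\infty\le kN(\beta)_\infty$. Thus $\delta$ has at most $kNn$
poles, counted with multiplicity. We count its zeros.

Let $y\in R$ and $a=\beta(y)$. Since $D_{H_a}\ge2\alpha^*(y)$ and $e\ge2$, the
hyperplane $H_a$ is not a simple tangent. As it is not exceptional, it is
tangent nowhere, and all the points of $\alpha^{-1}(y)$ have the same image in
$C$. So $v$ takes the same value $b$ at all of them, and by \eqref{order} the
function $w=(v-b)/(u-a)$ is regular at all of them. Therefore
$$\frac{\delta}{(\beta-a)^N}=\prod_{i\ne j}\bigl(w(P_i)-w(P_j)\bigr)$$
is regular at $y$, that is, $\ord_y\delta\ge Nm_y$. By \eqref{rh}, $\delta$ has
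at least $kNn$ zeros in $R$.

There is one more zero. Let $P$ be the point of contact of the simple tangent
given by Lemma~\ref{tangent}. By the previous paragraph $\alpha(P)\notin R$.
Since $u$ ramifies at $P$, so does $\alpha$, and $\delta(\alpha(P))=0$. Thus
$\delta$ has more zeros than poles, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Combine Lemma~\ref{tangent}, Proposition~\ref{key} and Lemma~\ref{jordan}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The Grassmannian has dimension $2r-2$. By Theorem~\ref{criterion}, a non-uniform
$L$ belongs to one of the following three families. Using Lemma~\ref{dim}, we
check that each has dimension at most $2r-4$.
\begin{enumerate}
\item $L$ is the intersection of two exceptional hyperplanes. Each of them
depends on at most $r-2$ parameters.
\item $L$ meets $C$ and lies in an exceptional hyperplane $H$. Given $H$, the
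subspace $L\subset H$ passes through one of the finitely many points of
$C\cap H$, so it depends on $r-2$ further parameters.
\item $\deg D_L\ge2$. Then $L$ passes through a singular point of $C$, which
leaves $2(r-2)$ parameters, or $r\geq 3$ and $L$ contains a secant or tangent
line, which leaves $2+2(r-3)$.\qedhere
\end{enumerate}
\end{proof}

\begin{example}
Neither bound in Theorem~\ref{criterion} can be relaxed. Let $C$ be the plane
curve $(x_0:x_1:x_2)=(1:t^{d-1}:t^d)$, with $d\ge4$. Its exceptional lines are
$x_0=0$ and $x_2=0$. The point $(0:1:0)\notin C$ lies on both, and the smooth
point $(0:0:1)\in C$ lies on one. The projections from these points are $t^d$
and $t^{d-1}$, which have cyclic monodromy.
\end{example}

\section{Surfaces of non-uniform lines for smooth space curves}\label{four}

In this section $C\subset\PP^3$ is smooth. Then $E$ is the closed set of planes
that meet $C$ in at most $d-2$ distinct points, and $\dim E\le1$. We need two
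classical facts. The first is a form of the trisecant lemma.

\begin{lemma}\label{trisecant}
Let $S$ be an irreducible closed surface of lines in $\PP^{3*}$, other than the
set of lines in a plane, whose general member contains two points of $E$. Then
there are irreducible curves $T_1,T_2\subset E$, possibly equal, such that a
general line of $S$ joins a general point of $T_1$ to a general point of $T_2$
and meets $E$ nowhere else. The lines of $S$ cover $\PP^{3*}$.
\end{lemma}

\begin{proof}
Since $\dim(E\times E)\le2$, the surface $S$ is the closure of the set of lines
joining two irreducible curves $T_1,T_2\subset E$. These do not lie in a common
plane.

Their general tangent lines are skew. Otherwise projection from a general
tangent line to either curve would have zero differential on the other, so each
curve would be coplanar with every general tangent to the other. If one of the
curves is a line, this puts both in a plane. If not, $T_2$ spans a plane, and
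this plane contains the tangents to $T_1$, hence $T_1$.

Consider the triples $(a,b,c)$ where $a\in T_1$ and $b\in T_2$ are smooth points
with skew tangents, and $c\ne a,b$ is on the line $ab$. Locally
$c=a(s)+\lambda b(t)$ with $\lambda\neq0$ and $a,a',b,b'$ a basis of $\CC^4$. So
the map $(a,b,c)\mapsto c$ is \'etale. It is therefore dominant, and the
preimage of $E$ has dimension at most one, so it does not dominate
$T_1\times T_2$.
\end{proof}

\begin{lemma}\label{mult}
Let $T\subset\PP^{3*}$ be an irreducible curve. Suppose that for general
$H\in T$ we have $D_H=\sum m_jP_j$, with distinct $P_j$ and all $m_j\ge2$. Then
$\sum(m_j-2)\le1$.
\end{lemma}

\begin{proof}
Let $\ell_t$ be the equation of $H$, where $t$ is a local coordinate at a
general point of $T$. The $P_j$ are holomorphic in $t$, so
$\ell_t,\ell_t',\ell_t''$ all vanish on the divisor $\sum(m_j-2)P_j$. If this
divisor has degree at least two, the three forms vanish on a secant or tangent
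line of $C$. They are then dependent for all $t$, and $T$ is a line. But the
general divisor of a pencil has a point of multiplicity one.
\end{proof}

The first step of the proof below follows \cite[\S5]{ps}. The exchange of two
points in the second step comes from \cite[\S4]{ps}, and the tangential
projection in the third from \cite[\S6]{ps}. What we add is the comparison of
two bounds for the number $\nu$ of lines of $\Sigma$ in a general plane.

\begin{proof}[Proof of Theorem~\ref{space}]
Suppose $\Sigma$ consists of the lines through a point $x$. If projection from
$x$ were birational, Theorem~\ref{main} for the image curve would make the
general such line uniform. So (1) holds.

Otherwise, by Theorem~\ref{criterion}, Lemma~\ref{trisecant} applies to the
lines dual to those of $\Sigma$. Thus $\nu\geq1$, and a general $L\in\Sigma$
lies in exactly two exceptional planes $H_i=\{\ell_i=0\}$, $i=1,2$, with $H_i$
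general in $T_i$.

\smallskip
\emph{Step 1: the shape of $\pi_L$.} We claim that $\ell_1/\ell_2=\alpha^n$ for
some rational function $\alpha$ on $C$ and some $n\ge2$. A connected covering of
$\PP^1$ branched only over $0$ and $\infty$ is of the form $z\mapsto z^n$. If
$\pi_L$ has no simple branch point, this applies to $\pi_L$ itself. If it has
one, Lemma~\ref{jordan} gives $\pi_L=\beta\circ\alpha$, with both degrees at
least two. The branch points of $\beta$ are exceptional planes, so the same fact
applies to $\beta$. This proves the claim.

Hence $D_{H_1}$ and $D_{H_2}$ are divisible by $n$. If $n\ge3$, then
Lemma~\ref{mult} gives $D_{H_i}=3P_i$, and (2) holds. So assume $d\neq3$. Then
$n=2$ and $d=2e$ with $e\ge2$, and by Lemma~\ref{mult} each $D_{H_i}$ is twice a
reduced divisor. It remains to show that $C$ is rational and $e\le3$.

\smallskip
\emph{Step 2: a lower bound for $\nu$, and rationality.} Choose a dense open set
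$U$ of planes transverse to $C$, over which the pairs $(L,H)$ with $L\in\Sigma$
and $L\subset H$ form an unramified covering of degree $\nu$, and all these $L$
are as in Step~1. For such a pair we have $H=\{\ell_1=c^2\ell_2\}$ and
$$D_H=\alpha^*(c)+\alpha^*(-c).$$
This splits $D_H$ into two linearly equivalent halves. The unordered splitting
depends only on $(L,H)$, and does so continuously.

All the splittings of the divisors $D_H$, $H\in U$, into two sets of $e$ points
form a second covering of $U$. It is connected, because a general pencil has
monodromy $S_d$ by Theorem~\ref{main}. So the first covering maps onto the
second. It follows that
\begin{equation}\label{lower}
\nu\ge\frac12\binom{2e}{e},
\end{equation}
and that $A\sim A'$ for every splitting $D_H=A+A'$ into halves. Exchanging
$P\in A$ with $Q\in A'$, we find $2P\sim2Q$. Two general points of $C$ lie on a
plane of $U$, so the map $(P,Q)\mapsto[P-Q]$ from $C\times C$ to the Jacobian
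takes values in the finite group of $2$-torsion points. It is therefore zero,
and $C$ is rational.

\smallskip
\emph{Step 3: an upper bound for $\nu$.} Let $T=T_1\cup T_2$, with normalization
$\widetilde T$. The condition $P\in H$ cuts a divisor on $\widetilde T\times C$.
This divisor contains no curve $\{H\}\times C$, and on a general one it restricts
to twice a reduced divisor. So it is itself twice a reduced divisor, and the
same holds for its restriction to $\widetilde T\times\{P\}$ for general $P$.
This restriction is a plane section of $T$. Hence $\deg T=2s$, where $s$ is the
number of planes of $T$ through $P$.

These $s$ planes cut even divisors on $C$, so they contain the tangent line $M$
at $P$. If $s\ge2$, then $D_M$ is the minimum of two even divisors and is even.
So $\pi_M$ has $s$ even fibres. With $m=\deg\pi_M$, Riemann--Hurwitz gives
$sm/2\le2m-2$. Thus $s\le3$ and $\deg T\le6$.

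Now project $T$ to a plane, birationally onto its image, from a general point
$H\in\PP^{3*}$. The $\nu$ lines of $\Sigma$ in $H$ are dual to $\nu$ lines
through this point that join $T_1$ to $T_2$. If $T_1=T_2$, they give distinct
singular points of an irreducible plane curve of degree at most $6$, so
$\nu\le10$. If $T_1\ne T_2$, B\'ezout's theorem gives
$\nu\le\deg T_1\cdot\deg T_2\le9$. By \eqref{lower} we have
$\binom{2e}{e}\le20$. Hence $e\le3$, and (3) holds.
\end{proof}

\begin{thebibliography}{9}

\bibitem{acgh} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris,
\emph{Geometry of Algebraic Curves, Vol.~I}, Springer, 1985.

\bibitem{adgms} S.~Asgarli, S.~Dassarma, D.~Ghioca, S.~MacLean and E.~Stokdyk,
\emph{Covering plane curves over finite fields with lines}, arXiv:2610.13042.

\bibitem{bbby} J.~Barnhart, T.~Brysiewicz, M.~Burr and T.~Yahl,
\emph{Restricted monodromy containing transpositions}, arXiv:2609.23238.

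\bibitem{ccm} M.~G.~Cifani, A.~Cuzzucoli and R.~Moschetti,
\emph{Monodromy of projections of hypersurfaces}, arXiv:2002.09698.

\bibitem{cm} M.~G.~Cifani and R.~Moschetti,
\emph{A note on non-uniform points for projections of hypersurfaces},
arXiv:2112.05639.

\bibitem{cuk} F.~Cukierman, \emph{Monodromy of projections},
Mat. Contemp. \textbf{16} (1999), 9--30.

\bibitem{harris} J.~Harris, \emph{Galois groups of enumerative problems},
Duke Math. J. \textbf{46} (1979), 685--724.

\bibitem{my} K.~Miura and H.~Yoshihara,
\emph{Field theory for function fields of plane quartic curves},
J. Algebra \textbf{226} (2000), 283--294.

\bibitem{ps} G.~P.~Pirola and E.~Schlesinger,
\emph{Monodromy of projective curves},
J. Algebraic Geom. \textbf{14} (2005), 623--642; arXiv:math/0312375.

\end{thebibliography}

\end{document}
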